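\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp decay rates for port-Hamiltonian systems]{Sharp decay rates for port-Hamiltonian systems with measurable Hamiltonian densities}
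\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay rate of every strongly stable, dissipative first-order port-Hamiltonian system from its eigenvalues, up to constant factors in the norm and in time. The Hamiltonian density is merely measurable, and nothing is assumed about the growth of the resolvent. In particular, exponential stability is equivalent to a spectral gap together with a counting condition that is independent of the boundary conditions. A H\"older continuous example shows that the gap alone does not suffice. For systems damped at one end we also find the optimal decay law valid for all densities: $\int_1^\infty\|U_\tau A^{-1}\|^2\tau^{-1}\log\tau\dd\tau<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The long-time behaviour of a port-Hamiltonian system on an interval (see \cite{JZ12}) can often be read off from a family of matrices $T_t$, $t\in\R$, built from the boundary conditions and a fundamental solution. This was done for strong stability in \cite{WZ24}. Exponential stability and resolvent growth were treated in \cite{TW26} and \cite{ASVW26} under a boundedness condition (B) on the fundamental solutions. Kuettler and Waurick \cite{KW26} recently characterised exponential stability without (B), by a bound on $T_t^{-1}$ weighted with a Gram matrix. They left open the quantification of decay when (B) fails.

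We extend their theorem to all rates of decay. Our main result bounds the norms $\|U_\tau\|$ and $\|U_\tau(1-A)^{-1}\|$ of the semigroup above and below in terms of the eigenvalues of its generator $A$. This is new even under (B). Indeed, the general passage from resolvent bounds to decay rates loses a logarithm \cite{BD08} unless the bound has positive increase \cite{RSS19}, and positive increase fails for almost every member of the example class in \cite[Proposition 3.5]{ASVW26}. For exponential stability we obtain a scalar criterion: the argument of $\det T_t$ has to be Lipschitz continuous. We also identify the part of (B) that is really needed. It is a counting condition (D), which is necessary for exponential stability and which makes the growth bound equal to the spectral bound. For smooth coefficients, results of the last kind can be found in \cite{NRL86,L08,JKZ21}. Without (D) the equality can fail for a damped string, as it does in the classical examples of \cite{Z75,R94}.

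We then ask how slowly a system damped at one end can decay. Densities of bounded variation give exponential decay \cite{S22}; see also \cite{DS23}. For general densities, Gronwall's lemma and \cite{BD08} give the rate $1/\log\tau$. Castro and Zuazua \cite{CZ02} constructed H\"older densities with exponentially concentrated quasimodes, using a separate subinterval for each frequency; see also \cite{FZ15}. We prove that the possible lower bounds for the decay are described exactly by a square integrability condition. To reach this threshold, we let all frequencies share one interval.

Several of our tools are borrowed. The boundary maps and the functions $R$ and $S$ are those of \cite{KW26}. Representing a contraction semigroup by its characteristic function goes back to Lax--Phillips and Sz.-Nagy--Foia\c{s} and underlies \cite{G78}. The link between the derivative of a scalar inner function and its size in a strip is known from the theory of model spaces; see \cite{D94}. Our slowly decaying strings come from a nonlinear variant of Banach's theorem on lacunary Fourier coefficients \cite[Chapter XII]{Zy59}. The final examples use Krein's inverse spectral method; see \cite{De06}.

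Section~\ref{sec:phs} fixes the setting. Section~\ref{sec:char} recalls the known criteria and states our results. The characterisations are proved in Section~\ref{sec:proof} and the universal decay law in Section~\ref{sec:univ}. Section~\ref{sec:ex} shows that (D) cannot be omitted and is strictly weaker than the earlier regularity conditions.

\section{Port-Hamiltonian systems}\label{sec:phs}

Let $P_1\in\C^{d\times d}$ be self-adjoint and invertible, and let $P_0\in\C^{d\times d}$ be skew-adjoint. Let $\cH\in L_\infty(a,b)^{d\times d}$ be self-adjoint and uniformly positive definite. The state space $X$ is $L_2(a,b)^d$ with the inner product $\langle\cH u,v\rangle_{L_2}$, linear in the first argument. For $u\in X$ with $\cH u\in H^1(a,b)^d$ put
\[
A_{\max}u\coloneqq P_1(\cH u)'+P_0\cH u,\qquad \gamma u\coloneqq\begin{pmatrix}(\cH u)(b)\\(\cH u)(a)\end{pmatrix}.
\]
The map $\gamma$ is onto $\C^{2d}$. With $\Sigma\coloneqq\diag(P_1,-P_1)$, integration by parts gives
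\begin{equation}\label{eq:ibp}
\langle A_{\max}u,v\rangle+\langle u,A_{\max}v\rangle=\langle\Sigma\gamma u,\gamma v\rangle .
\end{equation}
We call $W\in\C^{d\times 2d}$ \emph{admissible} if it has rank $d$ and $\langle\Sigma q,q\rangle\le0$ on $\ker W$. The restriction $A$ of $A_{\max}$ to $\ker(W\gamma)$ then has compact resolvent and generates a contraction semigroup $(U_\tau)_{\tau\ge0}$; see \cite[Theorem 7.2.4]{JZ12} and \cite[Section 2]{KW26}. Throughout, $W$ is admissible. We write $s(A)$ for the spectral bound and $\omega_0(A)$ for the growth bound.

\begin{proposition}[{\cite[Section 4]{KW26}}]\label{prop:LGH}
There are $r\in\{0,\dots,d\}$, linear maps $L\colon\C^{2d}\to\C^{d-r}$ and $G,H\colon\C^{2d}\to\C^r$, and an invertible matrix $Y$ with $(L,G)=YW$, such that the following holds for $L_\gamma\coloneqq L\gamma$, $G_\gamma\coloneqq G\gamma$, $H_\gamma\coloneqq H\gamma$. The adjoint $A^*$ is the restriction of $-A_{\max}$ to $\ker L_\gamma\cap\ker H_\gamma$, and
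\begin{equation}\label{eq:green}
\langle A_{\max}u,v\rangle+\langle u,A_{\max}v\rangle=\langle G_\gamma u,G_\gamma v\rangle-\langle H_\gamma u,H_\gamma v\rangle\qquad(u,v\in\ker L_\gamma).
\end{equation}
\end{proposition}

For $\lambda\in\C$ let $\Phi(\lambda,\cdot)$ solve $\Phi'=P_1^{-1}(\lambda\cH^{-1}-P_0)\Phi$ with $\Phi(\lambda,a)=1_d$, and put
\[
T(\lambda)\coloneqq W\begin{pmatrix}\Phi(\lambda,b)\\1_d\end{pmatrix},\qquad\Delta(\lambda)\coloneqq\det T(\lambda).
\]
By Gronwall's lemma, the entire function $\Delta$ has exponential type. Its zeros are the eigenvalues of $A$. We list them as $(\lambda_n)_n$, repeated according to their order as zeros; the list may be finite or empty. For $t\in\R$ we abbreviate
\[
\Phi_t\coloneqq\Phi(\ii t,\cdot),\quad T_t\coloneqq T(\ii t),\quad\Psi_t\coloneqq\int_a^b\Phi_t^*\cH^{-1}\Phi_t\dd x,\quad J_r\coloneqq\begin{pmatrix}0\\1_r\end{pmatrix}\in\C^{d\times r}.
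\]

\section{Characterisation of decay}\label{sec:char}

By \cite{WZ24}, the semigroup is strongly stable if and only if $\ii\R\subseteq\rho(A)$, that is, if and only if every $T_t$ is invertible. Under the condition
\begin{equation}\tag{B}
\sup_{t\in\R}\|\Phi_t\|_\infty<\infty,
\end{equation}
exponential stability is equivalent to the boundedness of $T_t^{-1}$ \cite{TW26}, and the suprema of $\|(\ii t-A)^{-1}\|$ and $\|T_t^{-1}\|$ over $|t|\le\eta$ are comparable \cite[Theorem 2.3]{ASVW26}. The weaker condition
\begin{equation}\tag{B$'$}
\sup_{t\in\R}\|\Psi_t\|<\infty
\end{equation}
was introduced in \cite{KW26}. The main theorem of that paper needs neither condition.

\begin{theorem}[{\cite[Theorem 5.4]{KW26}}]\label{thm:KW}
The semigroup is exponentially stable if and only if every $T_t$ is invertible and $\sup_{t\in\R}\|\Psi_t^{1/2}(YT_t)^{-1}J_r\|<\infty$.
\end{theorem}

If $\ii\R\subseteq\rho(A)$, we define the Poisson sum of the eigenvalues,
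\[
p(t)\coloneqq\sum_n\frac{2|\Re\lambda_n|}{|\ii t-\lambda_n|^2}\qquad(t\in\R).
\]
By Lemma~\ref{lem:det} below it is finite and differs from $2\frac{\mathrm d}{\mathrm dt}\arg\det T_t$ by a constant. Here and below, $\arg$ denotes a continuous branch. For $k\in\{0,1\}$ and $\tau>0$ put
\[
\Omega_k(\tau)\coloneqq\max\Big\{\sup_n\frac{\e^{\tau\Re\lambda_n}}{|1-\lambda_n|^k},\ \sup_{t\colon p(t)>\tau}\frac1{|1-\ii t|^k}\Big\},
\]
where empty suprema are $0$. Our main theorem is the following.

\begin{theorem}[Characterisation of decay]\label{thm:main}
There is an absolute constant $C$ such that, whenever $\ii\R\subseteq\rho(A)$ and $k\in\{0,1\}$,
\[
\tfrac13\,\Omega_k(4d\tau)\le\|U_\tau(1-A)^{-k}\|\le C\,\Omega_k(\tau/16)
\]
for all sufficiently large $\tau$.
\end{theorem}

We have not optimised the factors $4d$ and $1/16$. Note that
\begin{equation}\label{eq:gap}
|\Re\lambda_n|\ge 2/p(\Im\lambda_n).
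\end{equation}
Thus, for example, for $\alpha>0$ we have $\|U_\tau A^{-1}\|=O(\tau^{-1/\alpha})$ if and only if $\frac{\mathrm d}{\mathrm dt}\arg\det T_t=O(|t|^\alpha)$.

The case $k=0$ concerns exponential stability. Let $A_{\mathrm{per}}$ be the skew-adjoint restriction of $A_{\max}$ defined by $(\cH u)(a)=(\cH u)(b)$. Let $N_{\mathrm{per}}(t)$ be the number of its eigenvalues in $\ii[t,t+1]$, with multiplicity. The condition
\begin{equation}\tag{D}
\sup_{t\in\R}N_{\mathrm{per}}(t)<\infty
\end{equation}
does not involve $W$.

\begin{theorem}[Characterisation of exponential stability]\label{thm:exp}
The following are equivalent:
\begin{enumerate}
\item $(U_\tau)_{\tau\ge0}$ is exponentially stable;
\item $\det T_t\ne0$ for all $t\in\R$, and $t\mapsto\arg\det T_t$ is Lipschitz continuous on $\R$;
\item $\ii\R\subseteq\rho(A)$ and $p$ is bounded;
\item $s(A)<0$ and \textup{(D)} holds.
\end{enumerate}
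In this case $\omega_0(A)=s(A)$.
\end{theorem}

\begin{corollary}\label{cor:D}
If \textup{(D)} holds, then $\omega_0(A)=s(A)$ for every admissible $W$. If \textup{(D)} fails, then $\omega_0(A)=0$ for every admissible $W$. Moreover, \textup{(B$'$)} implies \textup{(D)}.
\end{corollary}

For general $W$, the decay can be arbitrarily slow even when $\cH$ is constant \cite{ASVW26}. The standard assumption that excludes those examples is damping at one end: for some $c>0$ and $x_0\in\{a,b\}$,
\begin{equation}\tag{E}
\Re\langle Au,u\rangle\le-c\,|(\cH u)(x_0)|^2\qquad(u\in\dom(A)).
\end{equation}

\begin{theorem}[Optimal universal decay]\label{thm:univ}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \textup{(E)} holds, then
\[
\int_1^\infty\|U_\tau(1-A)^{-1}\|^2\,\frac{\log\tau}{\tau}\dd\tau<\infty .
\]
\item Let $0<\varepsilon<1$, and let $\mu\colon[1,\infty)\to(0,\infty)$ be non-increasing with $\int_1^\infty\mu(\tau)^2\tau^{-1}\log\tau\dd\tau<\infty$. Then there is a measurable $m\colon(-1,1)\to[1-\varepsilon,1+\varepsilon]$ such that, for the string
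\[
P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad P_0=0,\qquad\cH=\diag(1/m,1)
\]
and every admissible $W$, we have $\|U_\tau(1-A)^{-1}\|\ge\mu(\tau)$ for all large $\tau$.
\end{enumerate}
\end{theorem}

By monotonicity, (a) implies $\|U_\tau A^{-1}\|=o(1/\log\tau)$. The function $(\log\tau)^{-1}(\log\log\tau)^{-\beta}$ is an eventual lower bound for some system satisfying (E) precisely when $\beta>1/2$.

\section{Proof of the characterisations}\label{sec:proof}

All our lower bounds rest on the following standard observation.

\begin{lemma}\label{lem:quasi}
Let $\tau\ge1$ and $t\in\R$. If $\|(\ii t-A)u\|\le1/(2\tau)$ for some unit vector $u\in\dom(A)$, then $\|U_\tau(1-A)^{-k}\|\ge\frac13|1-\ii t|^{-k}$ for $k\in\{0,1\}$.
\end{lemma}
\begin{proof}
We have $\|U_\tau u-\e^{\ii t\tau}u\|\le\tau\|(\ii t-A)u\|\le\frac12$, so $\|U_\tau u\|\ge\frac12$. Moreover, $\|(1-A)u\|\le\frac32|1-\ii t|$.
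\end{proof}

Until the end of the proof of Theorem~\ref{thm:exp} we assume $\ii\R\subseteq\rho(A)$, which each of the four conditions in that theorem implies. Then $A$ is not skew-adjoint, so $r\ge1$. Put $\delta(t)\coloneqq\dist(\ii t,\sigma(A))\in(0,\infty]$. On $\rho(A)$ we define the holomorphic functions
\[
R(\lambda)\coloneqq\cH^{-1}\Phi(\lambda,\cdot)(YT(\lambda))^{-1}J_r\colon\C^r\to X,\qquad S(\lambda)\coloneqq H_\gamma R(\lambda)\in\C^{r\times r}.
\]
Thus $R(\lambda)z$ is the unique $u$ with $A_{\max}u=\lambda u$, $L_\gamma u=0$ and $G_\gamma u=z$. By \eqref{eq:green},
\begin{equation}\label{eq:SS}
1_r-S(\zeta)^*S(\lambda)=(\lambda+\bar\zeta)R(\zeta)^*R(\lambda)\qquad(\lambda,\zeta\in\rho(A)).
\end{equation}
Hence $S(\lambda)$ is contractive for $\Re\lambda>0$ and unitary for $\Re\lambda=0$, while all its singular values are at least $1$ for $\Re\lambda<0$. We also have
\begin{equation}\label{eq:KW}
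-S(\ii t)^*S'(\ii t)=R(\ii t)^*R(\ii t),\qquad\|R(\ii t)\|^2\le2\|(\ii t-A)^{-1}\|.
\end{equation}
The identity follows by differentiating \eqref{eq:SS}, and the inequality is \cite[Lemma 6.3]{KW26}.

\begin{lemma}\label{lem:det}
There are $\tau_0\ge0$ and $\kappa\in\R$ such that, for all $t\in\R$,
\begin{equation}\label{eq:trace}
\tr R(\ii t)^*R(\ii t)=\tau_0+p(t)=2\frac{\mathrm d}{\mathrm dt}\arg\det T_t-\kappa .
\end{equation}
If $0<\beta<1$ and $0\le s\le\beta\delta(t)$, then
\begin{equation}\label{eq:Sleft}
\log\|S(\ii t-s)\|\le s\big(\tau_0+(1-\beta)^{-2}p(t)\big).
\end{equation}
\end{lemma}
\begin{proof}
Replacing $W$ by $YW$ multiplies $\Delta$ by a constant, so we may assume $W=(L,G)$. Define $\tilde T$ and $\tilde\Delta$ like $T$ and $\Delta$, with $(L,H)$ in place of $W$. Then $\tilde TT^{-1}$ is block triangular with diagonal blocks $1_{d-r}$ and $S$. Hence
\[
\Theta\coloneqq\det S=\tilde\Delta/\Delta .
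\]
The zeros of $\tilde\Delta$ are the eigenvalues of $-A^*$, which lie in the open right half-plane. So the poles of $\Theta$ are the $\lambda_n$, with multiplicity. Since $|\Theta|=1$ on $\ii\R$, reflection shows that its zeros are the $-\bar\lambda_n$, with multiplicity. By Hadamard's theorem, $\tilde\Delta(\lambda)=c\,\e^{\kappa\lambda}\overline{\Delta(-\bar\lambda)}$. Here $|c|=1$ and $\kappa\in\R$, again because $|\Theta|=1$ on $\ii\R$. Thus
\begin{equation}\label{eq:Th1}
\Theta(\ii t)=c\exp\big(\ii\kappa t-2\ii\arg\det T_t\big).
\end{equation}

On the other hand, $\Theta$ is inner in the right half-plane and holomorphic across $\ii\R$. Its canonical factorisation \cite[Chapter II]{Ga07} is therefore
\begin{equation}\label{eq:Th2}
\Theta(\lambda)=c'\e^{-\tau_0\lambda}\prod_nc_n\frac{\lambda+\bar\lambda_n}{\lambda-\lambda_n},\qquad\tau_0\ge0,\quad|c'|=|c_n|=1,
\end{equation}
with locally uniform convergence on $\rho(A)$. Computing $-\Theta'(\ii t)/\Theta(\ii t)$ from \eqref{eq:KW}, \eqref{eq:Th2} and \eqref{eq:Th1} gives the three expressions in \eqref{eq:trace}.

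Now let $\lambda=\ii t-s$. The singular values of $S(\lambda)$ are at least $1$, so $\|S(\lambda)\|\le|\Theta(\lambda)|$. By \eqref{eq:Th2},
\[
\log|\Theta(\lambda)|=\tau_0s+\frac12\sum_n\log\Big(1+\frac{4s|\Re\lambda_n|}{|\lambda-\lambda_n|^2}\Big).
\]
Since $|\lambda-\lambda_n|\ge(1-\beta)|\ii t-\lambda_n|$, this yields \eqref{eq:Sleft}.
\end{proof}

\begin{remark}
The left-hand side of \eqref{eq:trace} is the squared Hilbert--Schmidt norm of $\Psi_t^{1/2}(YT_t)^{-1}J_r$. So \eqref{eq:trace} translates Theorem~\ref{thm:KW} into the equivalence of (i)--(iii) in Theorem~\ref{thm:exp}, and conversely. The argument below does not use Theorem~\ref{thm:KW}.
\end{remark}

The next estimate takes the place of a Tauberian theorem and avoids the logarithmic loss.

\begin{proposition}\label{prop:contour}
Let $w\colon\R\to[0,\infty)$ be bounded and $1$-Lipschitz with $w<\delta$. Assume that $S$ is bounded on $\Pi\coloneqq\{\ii t-s;\ t\in\R,\ 0\le s\le w(t)\}$. Then, with an absolute constant $C_0$, for $\tau\ge0$ and $k\in\{0,1\}$,
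\[
\|U_\tau(1-A)^{-k}\|\le C_0\sup_{t\in\R}\frac{\e^{-\tau w(t)}\|S(\ii t-w(t))\|}{|1-\ii t+w(t)|^k}.
\]
\end{proposition}
\begin{proof}
For $f\in X$ and $\Re\lambda\ge0$ put
\[
h_f(\lambda)\coloneqq H_\gamma(\lambda-A)^{-1}f,\qquad g_f(\lambda)\coloneqq G_\gamma(\lambda-A^*)^{-1}f.
\]
The vector $u=(\ii t-A)^{-1}f+(-\ii t-A^*)^{-1}f$ satisfies $A_{\max}u=\ii tu$, $L_\gamma u=0$, $G_\gamma u=g_f(-\ii t)$ and $H_\gamma u=h_f(\ii t)$. Hence
\begin{equation}\label{eq:hSg}
h_f(\ii t)=S(\ii t)g_f(-\ii t).
\end{equation}

For $f\in\dom(A)$ let $y_f(s)\coloneqq H_\gamma U_sf$. By \eqref{eq:green}, $\frac{\mathrm d}{\mathrm ds}\|U_sf\|^2=-|y_f(s)|^2$. As the semigroup is strongly stable, $f\mapsto y_f$ extends to an isometry $X\to L_2(0,\infty)^r$. It turns $U_\tau$ into the left shift, and $h_f$ is the Laplace transform of $y_f$. So $h_f$ lies in the Hardy space $H^2$ of the right half-plane, with $\int|h_f(\ii t)|^2\dd t\le2\pi\|f\|^2$. The energy identity for $U_s^*$ gives the same for $g_f$. By the Hardy--Littlewood maximal theorem for $H^2$, for $f,\tilde f\in X$ the function
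\[
M(t)\coloneqq\sup_{s\ge0}|g_f(s-\ii t)|\,\sup_{s\ge0}|h_{\tilde f}(s+\ii t)|
\]
satisfies $\|M\|_{L_1(\R)}\le C\|f\|\|\tilde f\|$ with an absolute constant $C$.

Parseval's identity gives $\langle U_\tau f,\tilde f\rangle=\frac1{2\pi}\int\e^{\ii\tau t}\langle h_f(\ii t),h_{\tilde f}(\ii t)\rangle\dd t$. Using \eqref{eq:hSg} and $(1-A)^{-1}=\int_0^\infty\e^{-s}U_s\dd s$, we obtain
\[
\langle U_\tau(1-A)^{-k}f,\tilde f\rangle=\frac1{2\pi\ii}\int_{\ii\R}\frac{\e^{\tau\lambda}}{(1-\lambda)^k}\big\langle S(\lambda)g_f(-\lambda),h_{\tilde f}(-\bar\lambda)\big\rangle\dd\lambda .
\]
The integrand is holomorphic near $\Pi$. Its integral over the horizontal section of $\Pi$ at height $t$ is $O(M(t))$, and so tends to $0$ along suitable sequences $t\to\pm\infty$. We may therefore move the contour to $t\mapsto\ii t-w(t)$. On this curve $|\mathrm d\lambda|\le\sqrt2\dd t$, and the integrand is bounded by $M(t)$ times the supremum in the statement.
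\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau\ge\max\{1,4\tau_0\}$. Testing with eigenvectors gives
\[
\|U_\tau(1-A)^{-k}\|\ge\e^{\tau\Re\lambda_n}|1-\lambda_n|^{-k}\ge\e^{4d\tau\Re\lambda_n}|1-\lambda_n|^{-k}.
\]
If $p(t)>4d\tau$, then $\|(\ii t-A)^{-1}\|\ge p(t)/(2d)>2\tau$ by \eqref{eq:KW} and \eqref{eq:trace}, so Lemma~\ref{lem:quasi} applies. This proves the lower bound.

For the upper bound let $\eta\coloneqq\inf\{|t|;\ p(t)>\tau/16\}\in[0,\infty]$. For $N\in\N$ put
\[
w(t)\coloneqq\min\{\delta(t)/2,\ (\eta-|t|)_+,\ N\}.
\]
If $w(t)>0$, then $p(t)\le\tau/16$. Hence \eqref{eq:Sleft} with $\beta=1/2$ gives $\|S(\ii t-s)\|\le\e^{s\tau/2}$ for $0\le s\le w(t)$. By Proposition~\ref{prop:contour} it remains to bound
\[
\Lambda(t)\coloneqq\e^{-\tau w(t)/2}|1-\ii t+w(t)|^{-k}.
\]
There are three cases.
\begin{itemize}
\item Suppose $w(t)=\delta(t)/2$, and let $\lambda_n$ be an eigenvalue nearest to $\ii t$. Then $|\Re\lambda_n|\le2w(t)$ and $|1-\lambda_n|\le|1-\ii t|+2w(t)\le3|1-\ii t+w(t)|$. Hence $\Lambda(t)\le3\Omega_k(\tau/16)$.
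\item Suppose $w(t)=(\eta-|t|)_+$. Then $|t|+w(t)\ge\eta$, so $\Lambda(t)\le\sqrt2\,|1-\ii\eta|^{-k}\le\sqrt2\,\Omega_k(\tau/16)$.
\item Suppose $w(t)=N$. Then $\Lambda(t)\le\e^{-\tau N/2}$.
\end{itemize}
Letting $N\to\infty$ proves the upper bound with $C=3C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Conditions (ii) and (iii) are equivalent by \eqref{eq:trace}. If $p$ is unbounded, then $\Omega_0\equiv1$, and (i) fails by Theorem~\ref{thm:main}. If $p$ is bounded, then $s(A)<0$ by \eqref{eq:gap}. For each constant $w\in(0,-s(A))$, \eqref{eq:Sleft} then shows that $S$ is bounded on $-w\le\Re\lambda\le0$, and Proposition~\ref{prop:contour} gives $\|U_\tau\|=O(\e^{-w\tau})$. This proves (i) and $\omega_0(A)=s(A)$.

It remains to show that, when $s(A)<0$, (D) is equivalent to the boundedness of $p$. For $|t-t'|\le1$ we then have $p(t)\le(1+1/|s(A)|)^2p(t')$. It is therefore enough to prove
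\begin{equation}\label{eq:count}
\Big|N_{\mathrm{per}}(t)-\frac1{2\pi}\int_t^{t+1}(\tau_0+p(t'))\dd t'\Big|\le2d .
\end{equation}

Let $A_1$ be the restriction of $A_{\max}$ defined by $L_\gamma u=0$ and $G_\gamma u=H_\gamma u$. By \eqref{eq:ibp} and \eqref{eq:green}, the form of $\Sigma$ vanishes on $\ker(L,G-H)$. As $\Sigma$ has signature $(d,d)$, this kernel has dimension exactly $d$, and $A_1$ is skew-adjoint. Its eigenvectors for $\ii t$ are the vectors $R(\ii t)z$ with $S(\ii t)z=z\neq0$.

By Rellich's theorem, the analytic unitary family $S(\ii t)$ has analytic eigenvalues $\e^{-\ii\varphi_j(t)}$ and orthonormal eigenvectors $z_j(t)$, $1\le j\le r$. By \eqref{eq:KW}, $\varphi_j'=\|R(\ii t)z_j\|^2>0$, and so $\sum_j\varphi_j'=\tau_0+p$. Counting the points at which $\varphi_j\in2\pi\mathbb Z$ gives \eqref{eq:count} for the counting function of $A_1$, with $r$ in place of $2d$.

Finally, for $B\in\{A_1,A_{\mathrm{per}}\}$, the number of eigenvalues in $\ii[t,t+1]$ is the largest dimension of a subspace of $\dom(B)$ on which $\|(A_{\max}-\ii(t+\frac12))u\|\le\frac12\|u\|$. The intersection of the two domains has codimension at most $d$ in each of them. So the two counting functions differ by at most $d$.
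\end{proof}

\begin{lemma}\label{lem:E}
If \textup{(E)} holds, then $\ii\R\subseteq\rho(A)$. If it holds with $x_0=a$, then $p(t)\le C\|\Psi_t\|$ with $C$ independent of $t$.
\end{lemma}
\begin{proof}
If $Au=\ii tu$, then $(\cH u)(x_0)=0$ by (E), and hence $u=0$. Now let $x_0=a$. If $L_\gamma u$, $G_\gamma u$ and $H_\gamma u$ all vanish, then $(\cH u)(a)=0$ by \eqref{eq:green} and (E). These are linear functions of $\gamma u\in\C^{2d}$, so $|(\cH u)(a)|\le C(|G_\gamma u|+|H_\gamma u|)$ on $\ker L_\gamma$. For $u=R(\ii t)z$ we obtain $\|u\|^2\le\|\Psi_t\|\,|(\cH u)(a)|^2\le4C^2\|\Psi_t\||z|^2$. Now use \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The first two claims follow from Theorem~\ref{thm:exp} and $s(A)\le\omega_0(A)\le0$. For the third, choose $W$ whose kernel is the negative spectral subspace of $\Sigma$. Then (E) holds with $x_0=a$. Under (B$'$), Lemma~\ref{lem:E} shows that $p$ is bounded, and Theorem~\ref{thm:exp} gives (D).
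\end{proof}

\section{Proof of the universal decay law}\label{sec:univ}

\subsection{The upper bound}

It is classical that $\log^+\|\Phi(\cdot,b)\|$ has harmonic majorants in both half-planes. We include the short argument and deduce a bound on the imaginary axis.

\begin{lemma}\label{lem:growth}
There is a non-decreasing $\ell\colon[1,\infty)\to[1,\infty)$ such that $\int_1^\infty\ell(\eta)^2\eta^{-3}\dd\eta<\infty$ and $\|\Psi_t\|\le\e^{\ell(\eta)}$ whenever $|t|\le\eta$.
\end{lemma}
\begin{proof}
Write $\langle\Sigma q,q\rangle=|\Sigma_+q|^2-|\Sigma_-q|^2$, where $\Sigma_\pm\in\C^{d\times2d}$ and $q\mapsto(\Sigma_+q,\Sigma_-q)$ is invertible. Let $q=(\Phi(\lambda,b)\xi,\xi)$ with $\xi\in\C^d$ and $\pm\Re\lambda\ge0$. Then $\pm\langle\Sigma q,q\rangle\ge0$ by \eqref{eq:ibp}, and so $|q|\le C_1|\Sigma_\pm q|$. Hence the matrix
\[
B_\pm(\lambda)\coloneqq C_1\Sigma_\pm\begin{pmatrix}\Phi(\lambda,b)\\1_d\end{pmatrix}
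\]
has all singular values at least $1$, and its norm is at least $\|\Phi(\lambda,b)\|$. Therefore $V(\lambda)\coloneqq\log|\det B_+(\lambda)|+\log|\det B_-(-\bar\lambda)|$ is harmonic in the right half-plane, and
\[
0\le\log^+\|\Phi(\pm s+\ii t,b)\|\le V(s+\ii t)\qquad(s>0).
\]
By Herglotz's theorem,
\[
V(s+\ii t)=cs+\int_\R\frac{s\dd\nu(y)}{s^2+(t-y)^2},\qquad c\ge0,\quad\nu\ge0,\quad\int_\R\frac{\mathrm d\nu(y)}{1+y^2}<\infty .
\]
For $\eta\ge1$ put $n(\eta)\coloneqq1+\nu([-6\eta,6\eta])$. Then $n(\eta)\le C\eta^2$, and $\int_1^\infty n(\eta)\eta^{-3}\dd\eta<\infty$ by Fubini's theorem.

Let $|t|\le\eta$ and $1\le\varrho\le\eta$. Splitting $\nu$ at $|y|=6\eta$ gives
\[
\int_{t-2\varrho}^{t+2\varrho}V(s+\ii t')\dd t'\le\pi n(\eta)+C\varrho^2\qquad(0<s\le2\varrho).
\]
The function $\log^+\|\Phi(\cdot,b)\|$ is subharmonic on $\C$. Averaging it over discs of radius $\varrho$ yields
\[
\log^+\|\Phi(\lambda,b)\|\le C\big(n(\eta)/\varrho+\varrho\big)\qquad(|\lambda-\ii t|\le1).
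\]
For $\varrho=\min\{\eta,\sqrt{n(\eta)}\}$ the right-hand side is $O(\sqrt{n(\eta)})$.

Finally, $(\Phi_t^*P_1\Phi(\lambda,\cdot))'=(\lambda-\ii t)\Phi_t^*\cH^{-1}\Phi(\lambda,\cdot)$ implies $\Psi_t=\Phi_t(b)^*P_1\partial_\lambda\Phi(\ii t,b)$. By Cauchy's estimate, a large multiple of $\sqrt n$ can be taken as $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}\textup{(a)}]
After reflecting the interval if necessary, we may assume $x_0=a$. By Lemmas~\ref{lem:E} and~\ref{lem:growth}, and after adding a constant to $\ell$, we have $p(t)\le\e^{\ell(\eta)}$ for $|t|\le\eta$. For $\tau\ge1$ let $\eta_\tau\coloneqq\inf\{|t|;\ p(t)>\sqrt\tau\}$. By \eqref{eq:gap}, eigenvalues with $|\Im\lambda_n|<\eta_\tau$ satisfy $\tau\Re\lambda_n\le-2\sqrt\tau$. Hence
\[
\Omega_1(\tau)\le\e^{-2\sqrt\tau}+\max\{1,\eta_\tau\}^{-1}.
\]
If $\eta>\max\{1,\eta_\tau\}$, then $\log\tau<2\ell(\eta)$. Writing $y^{-2}=\int_y^\infty2\eta^{-3}\dd\eta$, we conclude that
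\[
\int_1^\infty\frac{1}{\max\{1,\eta_\tau\}^2}\frac{\log\tau}\tau\dd\tau\le\int_1^\infty\frac2{\eta^3}\int_1^{\e^{2\ell(\eta)}}\frac{\log\tau}{\tau}\dd\tau\dd\eta=4\int_1^\infty\frac{\ell(\eta)^2}{\eta^3}\dd\eta<\infty .
\]
Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{Optimality}

Let $K\ge2$ be an integer and put $t_j\coloneqq K^{2j-1}$ for $j\ge1$. For real $h\in L_\infty(0,1)$ define the Pr\"ufer angles $\theta_j=\theta_j[h]$ by
\[
\theta_j'=t_j(1+h\sin^2\theta_j),\qquad\theta_j(0)=0 .
\]
We want to prescribe all the integrals $\int_0^1h\sin2\theta_j[h]\dd x$ at once. The first step is a Khintchine inequality that is uniform in $h$.

\begin{lemma}\label{lem:khin}
There are $K$ and $c_0>0$ such that, whenever $\|h\|_\infty\le K^{-2}$,
\[
\Big\|\sum_jc_j\sin2\theta_j[h]\Big\|_{L_1(0,1)}\ge c_0\|c\|_{\ell_2}
\]
for every finitely supported real sequence $c=(c_j)_{j\ge1}$.
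\end{lemma}
\begin{proof}
All constants in this proof are independent of $K$, $h$ and $j$. Put $g_j\coloneqq\sin2\theta_j$, so that $|g_j'|\le4t_j$. For $n\ge0$ let $\E_n$ be the conditional expectation for the partition of $(0,1)$ into intervals of length $K^{-2n}$. Put $\E_{-1}\coloneqq0$ and $\D_n\coloneqq\E_n-\E_{n-1}$.

\emph{Step 1: the main term.} The intervals of level $j-1$ have length $K/t_j$. On each of them, $\theta_j$ is within $1/K$ of an affine function of slope $t_j$. Hence $\E_{j-1}g_j=O(1/K)$ and $\E_{j-1}(g_j^2)=\frac12+O(1/K)$. Also $|g_j-\E_jg_j|\le4/K$. Thus $\|\D_jg_j\|_2\ge\frac12$ for large $K$, while $|\D_jg_j|\le2$.

The sum of martingale differences $f\coloneqq\sum_jc_j\D_jg_j$ therefore satisfies $\|f\|_2\ge\frac12\|c\|_{\ell_2}$. By Burkholder's inequality, $\|f\|_4\le C\|c\|_{\ell_2}$. H\"older's inequality gives
\begin{equation}\label{eq:mart}
\|f\|_1\ge\|f\|_2^3/\|f\|_4^2\ge2c_0\|c\|_{\ell_2}
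\end{equation}
with an absolute constant $c_0>0$.

\emph{Step 2: the low frequencies of $g_j$.} We claim that there are Lipschitz functions $B_j$ and functions $e_j$ with
\begin{equation}\label{eq:dec}
g_j=t_j^{-1}B_j'+e_j,\qquad\|B_j\|_\infty\le C,\qquad\sum_j\|e_j\|_2^2\le C\|h\|_2^2 .
\end{equation}
Extend $h$ by zero. Fix an even probability density $\phi\in C_c^\infty(\R)$ and let $\psi(x)\coloneqq\mathbf 1_{(0,\infty)}(x)-\int_{-\infty}^x\phi$. Writing $\chi_{(j)}\coloneqq t_j\chi(t_j\,\cdot)$ for a function $\chi$, put
\[
h_j\coloneqq h*\phi_{(j)},\qquad\alpha_j\coloneqq h*(\phi')_{(j)},\qquad\beta_j\coloneqq h*\psi_{(j)} .
\]
Then $h_j'=t_j\alpha_j$, $\beta_j'=t_j(h-h_j)$ and $|\alpha_j|+|\beta_j|\le C$. Both $\phi'$ and $\psi$ have compact support, mean zero and bounded variation. Their Fourier transforms are thus $O(\min\{|\xi|,1/|\xi|\})$, and Plancherel's theorem gives
\[
\sum_j\big(\|\alpha_j\|_2^2+\|\beta_j\|_2^2\big)\le C\|h\|_2^2 .
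\]

For $|y|\le\frac14$ let $\Xi(\theta,y)\coloneqq\int_0^{\sin^2\theta}(1+ys)^{-1}\dd s$. This function is smooth, bounded together with its derivatives, and $(1+y\sin^2\theta)\partial_\theta\Xi=\sin2\theta$. Put $\Upsilon_j\coloneqq\sin^2\theta_j\,\partial_\theta\Xi(\theta_j,h_j)$. Then $|\Upsilon_j|\le C$ and $|\Upsilon_j'|\le Ct_j$. The equation for $\theta_j$ gives
\[
\big(\Xi(\theta_j,h_j)\big)'=t_jg_j+\beta_j'\Upsilon_j+t_j\alpha_j\,\partial_y\Xi(\theta_j,h_j).
\]
So \eqref{eq:dec} holds with
\[
B_j\coloneqq\Xi(\theta_j,h_j)-\beta_j\Upsilon_j,\qquad e_j\coloneqq t_j^{-1}\beta_j\Upsilon_j'-\alpha_j\,\partial_y\Xi(\theta_j,h_j).
\]

\emph{Step 3: the error term.} By \eqref{eq:dec},
\[
g_j-\D_jg_j=\sum_{n>j}\D_ng_j+\sum_{0\le n<j}\D_n(t_j^{-1}B_j')+\E_{j-1}e_j .
\]
In both sums the $n$th term is bounded pointwise by $CK^{1-2|n-j|}$. For $n>j$ this follows from $|g_j'|\le4t_j$, and for $n<j$ from $|B_j|\le C$. The ranges of the $\D_n$ are mutually orthogonal, and $\sum_{l\ne0}K^{1-2|l|}\le C/K$. We apply Young's inequality for sequences to the two sums and the Cauchy--Schwarz inequality to the last term. This gives
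\[
\Big\|\sum_jc_jg_j-f\Big\|_2\le C\big(K^{-1}+\|h\|_2\big)\|c\|_{\ell_2}.
\]
For large $K$ this is at most $c_0\|c\|_{\ell_2}$, and the lemma follows from \eqref{eq:mart}.
\end{proof}

From now on $K$ and $c_0$ are fixed as in Lemma~\ref{lem:khin}.

\begin{proposition}\label{prop:interp}
Let $0<\varepsilon\le K^{-2}$, and let $(\xi_j)_{j\ge1}$ be a real sequence with $\|\xi\|_{\ell_2}\le c_0\varepsilon$. Then there is a real $h$ with $\|h\|_\infty\le\varepsilon$ and $\int_0^1h\sin2\theta_j[h]\dd x=\xi_j$ for all $j$.
\end{proposition}
\begin{proof}
The set $\mathcal B\coloneqq\{h\in L_2((0,1);\R);\ |h|\le\varepsilon\}$ is convex, and it is compact and metrisable in the weak topology. For $h\in\mathcal B$ consider the convex set
\[
\Gamma(h)\coloneqq\Big\{\tilde h\in\mathcal B;\ \int_0^1\tilde h\sin2\theta_j[h]\dd x=\xi_j\text{ for all }j\Big\}.
\]
By Lemma~\ref{lem:khin}, $\sum_jc_j\sin2\theta_j[h]\mapsto\sum_jc_j\xi_j$ is a functional of norm at most $\varepsilon$ on a subspace of $L_1$. So $\Gamma(h)\ne\emptyset$ by the Hahn--Banach theorem.

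Let $h_n\to h$ weakly in $\mathcal B$. For fixed $j$, the functions $\theta_j[h_n]$ are uniformly Lipschitz, and each of their uniform limit points solves $\theta(x)=t_j\int_0^x(1+h\sin^2\theta)$. Hence $\theta_j[h_n]\to\theta_j[h]$ uniformly. It follows that $\Gamma$ has closed graph. By the Kakutani--Fan--Glicksberg theorem \cite{Gl52}, there is $h\in\mathcal B$ with $h\in\Gamma(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}\textup{(b)}]
We may assume $\varepsilon\le K^{-2}$. Since $\mu(\tau)\to0$, the numbers
\[
\tau_j\coloneqq\sup\big(\{1\}\cup\{\tau\ge1;\ \mu(\tau)>1/(4t_{j+1})\}\big)\qquad(j\ge1)
\]
are finite. If $1\le\tau<\tau_j$, then $t_j^{-1}<4K^2\mu(\tau)$. Summing a geometric series, we get
\[
\sum_j\frac{(\log\tau_j)^2}{t_j^2}=2\int_1^\infty\sum_{j\colon\tau_j>\tau}\frac1{t_j^2}\,\frac{\log\tau}\tau\dd\tau\le64K^4\int_1^\infty\mu(\tau)^2\,\frac{\log\tau}\tau\dd\tau<\infty .
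\]
Put $\xi_j\coloneqq2t_j^{-1}\log(\tau_jt_j^2)$ for $j\ge j_0$ and $\xi_j\coloneqq0$ otherwise. For large $j_0$ we have $\|\xi\|_{\ell_2}\le c_0\varepsilon$. Take $h$ from Proposition~\ref{prop:interp} and define $m(x)\coloneqq1+h(|x|)$.

For $j\ge j_0$ let $y$ solve $y''=-t_j^2my$ with $y(0)=0$ and $y'(0)=t_j$. Put $v\coloneqq(y,y'/(\ii t_j))$. Then $A_{\max}\cH^{-1}v=\ii t_j\cH^{-1}v$, and $|v|$ is even with $|v(0)|=1$. On $(0,1)$ we have
\[
y=|v|\sin\theta_j,\qquad y'=t_j|v|\cos\theta_j,\qquad(\log|v|)'=-\tfrac12t_jh\sin2\theta_j .
\]
Hence $|v|\ge\frac12$ on $[-1/t_j,1/t_j]$, whereas $|v(\pm1)|=\e^{-t_j\xi_j/2}=(\tau_jt_j^2)^{-1}$.

Let $v_0$ be the affine function that agrees with $v$ at $\pm1$, and let $u\coloneqq\cH^{-1}(v-v_0)$. Then $\gamma u=0$, so $u\in\dom(A)$ for every $W$. For large $j$,
\[
\|u\|\ge c\,t_j^{-1/2},\qquad\|(\ii t_j-A)u\|=\|P_1v_0'-\ii t_j\cH^{-1}v_0\|\le\frac C{\tau_jt_j}\le\frac{\|u\|}{2\tau_j}.
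\]
By Lemma~\ref{lem:quasi}, $\|U_\tau(1-A)^{-1}\|\ge1/(4t_j)$ for $1\le\tau\le\tau_j$.

Given a large $\tau$, choose $j$ with $1/(4t_{j+1})<\mu(\tau)\le1/(4t_j)$. Then $j$ is large and $\tau\le\tau_j$. Hence $\|U_\tau(1-A)^{-1}\|\ge\mu(\tau)$.
\end{proof}

\section{Examples}\label{sec:ex}

Both examples are strings on $(0,1)$ with a free left end and an absorbing right end. For a continuous real function $Q$ with $Q(1)=0$ let
\[
P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad P_0=0,\quad\cH=\diag(\e^{-2Q},\e^{2Q}),\quad W=\begin{pmatrix}1&1&0&0\\0&0&0&1\end{pmatrix}.
\]
For $u\in\dom(A)$ and $v=\cH u$ we have $2\Re\langle Au,u\rangle=-|v(1)|^2$. So (E) holds and $\ii\R\subseteq\rho(A)$. In Proposition~\ref{prop:LGH} we can take $r=1$ and
\[
L_\gamma u=v_2(0),\qquad G_\gamma u=\frac{v_1(1)+v_2(1)}{\sqrt2},\qquad H_\gamma u=\frac{v_1(1)-v_2(1)}{\sqrt2}.
\]

With $\mathbf e_1=(1,0)^\top$ and $v=\Phi(\lambda,\cdot)\mathbf e_1$ we have $\Delta(\lambda)=v_1(1)+v_2(1)$. Put $E(\lambda)\coloneqq\e^{-Q(0)-\lambda}\Delta(\lambda)$. Then $E(\bar\lambda)=\overline{E(\lambda)}$ and
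\begin{equation}\label{eq:argE}
\frac{\mathrm d}{\mathrm dt}\arg\det T_t=1+\Re\frac{E'(\ii t)}{E(\ii t)} .
\end{equation}
If $Q$ is smooth and $q=Q'$, we write $E_q$ for $E$. In this case $z_\pm\coloneqq\e^{-Q(0)\mp\lambda x}(\e^Qv_1\pm\e^{-Q}v_2)$ satisfy
\begin{equation}\label{eq:dirac}
z_\pm'=q(x)\e^{\mp2\lambda x}z_\mp,\qquad z_\pm(0)=1,\qquad E_q(\lambda)=z_+(1).
\end{equation}

\subsection{Prescribing the determinant at high frequencies}

We write $\hat g(\lambda)\coloneqq\int g(s)\e^{-\lambda s}\dd s$. Let $\mathcal F$ be the set of functions $F=1+\hat g$, with real $g\in C_c^\infty(0,2)$, that have no zeros in $\Re\lambda\ge0$. The next lemma is a special case of Krein's theory \cite{De06}; we give the proof for completeness.

\begin{lemma}\label{lem:krein}
For each $F\in\mathcal F$ there is a real $f\in C^\infty[0,1]$ with $E_f=F$.
\end{lemma}
\begin{proof}
On $\ii\R$ we have $|F|^{-2}=1+\hat k$ for a real, even Schwartz function $k$. Since $1+\hat k$ is bounded below by a positive constant, for each $y\in[0,2]$ the equation
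\begin{equation}\label{eq:krein}
g_y(s)+\int_0^yk(s-s')g_y(s')\dd s'=-k(s)
\end{equation}
has a unique solution on $[0,y]$, which is real. The equation extends $g_y$ to $\R$, and rescaling $[0,y]$ to a fixed interval shows that $g_y(s)$ is smooth in $(y,s)$.

On $\ii\R$ we have $(1+\hat g)(1+\hat k)=1/F(-\,\cdot)$. Since $1/F-1$ lies in $H^2$ of the right half-plane, it follows that $g+k+k*g=0$ on $(0,\infty)$. Thus $g_2=g$ on $[0,2]$.

Differentiating \eqref{eq:krein} in $y$, and using uniqueness and the evenness of $k$, gives $\partial_yg_y(s)=g_y(y)g_y(y-s)$. Hence $F_y(\lambda)\coloneqq1+\int_0^yg_y(s)\e^{-\lambda s}\dd s$ satisfies $\partial_yF_y(\lambda)=g_y(y)\e^{-\lambda y}F_y(-\lambda)$. So $z_\pm(x)\coloneqq F_{2x}(\pm\lambda)$ solve \eqref{eq:dirac} with the coefficient $f(x)\coloneqq2g_{2x}(2x)$.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $F_n\in\mathcal F$ and $\varepsilon_n>0$ for $n\ge1$. There are a function $Q$ as above, H\"older continuous of every order less than $1$, and numbers $N_n>0$ with $N_{n+1}\ge2N_n$, such that
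\[
|E(\lambda)-F_n(\lambda-\ii N_n)|+|E'(\lambda)-F_n'(\lambda-\ii N_n)|\le\varepsilon_n
\]
on the rectangle $\mathcal R_n\coloneqq\{\lambda;\ |\Re\lambda|\le n,\ N_n/2\le\Im\lambda\le N_{n+1}/2\}$.
\end{proposition}
\begin{proof}
We use an averaging estimate. Let $z'=Vz$ and $\tilde z'=\tilde V\tilde z$ with $z(0)=\tilde z(0)=(1,1)^\top$, where $V$ and $\tilde V$ lie in a fixed bounded subset of $L_\infty(0,1)^{2\times2}$. If $Z$ is the fundamental matrix for $V$, then $\tilde z(1)-z(1)=Z(1)\int_0^1Z^{-1}(\tilde V-V)\tilde z\dd x$. Integration by parts gives
\[
|\tilde z(1)-z(1)|\le C\sup_x\Big\|\int_0^x(\tilde V-V)\Big\| .
\]

Let $q,f\in C^\infty[0,1]$ be real and put $\tilde q\coloneqq q+2f\cos(2Nx)$. Then
\[
\tilde q\,\e^{\mp2\lambda x}=q\,\e^{\mp2\lambda x}+f\e^{\mp2(\lambda-\ii N)x}+f\e^{\mp2(\lambda+\ii N)x}.
\]
Let $\lambda$ range over a fixed vertical strip. If $|\Im\lambda|\le3N/4$, the primitives of the last two terms are $O(1/N)$. If $\Im\lambda\ge N/4$, the same holds for the first and the third term. Together with Cauchy's estimates, this shows that on each vertical strip
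\begin{equation}\label{eq:avg}
\begin{aligned}
E_{\tilde q}(\lambda)-E_q(\lambda)&=O(1/N)&&\text{for }|\Im\lambda|\le N/2,\\
E_{\tilde q}(\lambda)-E_f(\lambda-\ii N)&=O(1/N)&&\text{for }\Im\lambda\ge N/2,
\end{aligned}
\end{equation}
uniformly, and likewise for the $\lambda$-derivatives. Moreover, $\int_x^1(\tilde q-q)$ is $O(1/N)$ and has derivative $O(1)$. It therefore tends to $0$ in $C^{0,\alpha}[0,1]$ for each $\alpha<1$.

We may assume that $(\varepsilon_n)_n$ decreases. By Lemma~\ref{lem:krein}, $F_n=E_{f_n}$ with $f_n$ smooth. Put $q_0\coloneqq0$, and recursively
\[
q_n\coloneqq q_{n-1}+2f_n\cos(2N_nx),\qquad Q_n(x)\coloneqq-\int_x^1q_n .
\]
Here $N_0\coloneqq1$, $Q_0\coloneqq0$, and $N_n\ge2N_{n-1}$ is chosen so large that two conditions hold. First, for $|\Re\lambda|\le n$, the moduli of each error in \eqref{eq:avg} and of its derivative add up to at most $2^{-n}\varepsilon_n$. Second, $\|Q_n-Q_{n-1}\|_{C^{0,1-1/n}}\le2^{-n}$.

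Then $Q\coloneqq\lim Q_n$ has the stated regularity. Since $Q_n\to Q$ uniformly, $E_{q_n}\to E$ locally uniformly. On $\mathcal R_n$ we use the second line of \eqref{eq:avg} at step $n$ and the first line at all later steps. The total error is at most $\sum_{l\ge n}2^{-l}\varepsilon_l\le\varepsilon_n$.
\end{proof}

In both examples, $\phi\in C_c^\infty(1,2)$ is a fixed probability density.

\subsection{A spectral gap without exponential stability}

Condition (D) cannot be removed from Theorem~\ref{thm:exp}(iv), even if every vertical strip contains only finitely many eigenvalues.

\begin{theorem}\label{thm:counter}
There is a function $Q$, H\"older continuous of every order less than $1$, for which $s(A)<0$ and $\Re\lambda_n\to-\infty$, but $\|U_\tau\|=1$ for all $\tau\ge0$.
\end{theorem}
\begin{proof}
Let
\[
F_n(\lambda)\coloneqq\big(1-\e^{-3/n}\hat\phi(\lambda/n^2)\big)^{n^2},\qquad\varepsilon_n\coloneqq\tfrac13(1-\e^{-1/n})^{n^2}.
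\]
For $\Re\lambda\ge-n$ we have $|\hat\phi(\lambda/n^2)|\le\e^{2/n}$, and so $|F_n(\lambda)|\ge3\varepsilon_n$. By the binomial formula, $F_n-1$ is the transform of a real function in $C_c^\infty(0,2)$. Thus $F_n\in\mathcal F$, and we take $Q$ from Proposition~\ref{prop:glue}.

The function $E$ has no zeros in the rectangles $\mathcal R_n$ or in their complex conjugates. So each vertical strip contains only finitely many eigenvalues. As $\ii\R\subseteq\rho(A)$, it follows that $s(A)<0$.

On the other hand, $\Lambda_n\coloneqq F_n'(0)/F_n(0)\ge(\e^{3/n}-1)^{-1}\to\infty$. We have
\[
\frac{E'(\ii N_n)}{E(\ii N_n)}=\frac{\Lambda_n+\zeta}{1+\zeta'}\qquad\text{with }|\zeta|,|\zeta'|\le\tfrac13,
\]
and the real part of this quotient is at least $\frac34\Lambda_n-\frac12$. By \eqref{eq:argE} and Theorem~\ref{thm:exp}, the semigroup is not exponentially stable. Being contractive, it has norm $1$ at all times.
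\end{proof}

The range of H\"older exponents is optimal, since (E) implies exponential stability for Lipschitz densities \cite{S22}.

\subsection{Exponential stability without the earlier conditions}

Our last example shows that (D) is strictly weaker than (B$'$), and that boundedness of $T_t^{-1}$ is not necessary for exponential stability.

\begin{proposition}
There is a function $Q$, H\"older continuous of every order less than $1$, for which the semigroup is exponentially stable and $\sup_t\|T_t^{-1}\|=\sup_t\|\Psi_t\|=\infty$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:glue} with $F_n(\lambda)\coloneqq(1-\frac12\hat\phi(\lambda/n))^n$ and $\varepsilon_n\coloneqq2^{-n}/3$. On $\ii\R$ we have $|F_n|\ge3\varepsilon_n$ and $|F_n'/F_n|\le2$. Hence $E'/E$ is bounded on $\ii\R$, and the semigroup is exponentially stable by \eqref{eq:argE} and Theorem~\ref{thm:exp}.

Since $F_n(0)=2^{-n}$, we have $|T_{N_n}\mathbf e_1|=|\Delta(\ii N_n)|\to0$. So $T_t^{-1}$ is unbounded. Moreover, $R$ is bounded on $\ii\R$ by \eqref{eq:trace}, and thus
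\[
\langle\Psi_{N_n}\mathbf e_1,\mathbf e_1\rangle=\tfrac12|\Delta(\ii N_n)|^2\|R(\ii N_n)\|^2\to0 .
\]
The integrand defining $\Psi_t$ has determinant $1$, so $\det\Psi_t\ge1$ by Minkowski's determinant inequality. Therefore $\|\Psi_{N_n}\|\to\infty$.
\end{proof}

\end{document}
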